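\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ev}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gref}{\gamma^{\mathrm{ref}}}
\newcommand{\Gref}{\Gamma^{\mathrm{ref}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the large deviation bounds\\ for the contour dynamics on $\Z^2$}
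\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
The contour dynamics is a reversible Markov process on closed curves of $\Z^2$, related to the zero temperature stochastic Ising model. Dagallier proved upper and lower bounds for its large deviations from anisotropic motion by curvature. We give a short, self-contained proof of these bounds, with the same range of temperatures, topology and rate function. The slopes at the poles are read off from two detailed balance relations, and both bounds follow from one compactness statement about individual trajectories. The argument also shows that the weak formulation of the limiting equation lacks a boundary condition, and it yields the lower bound when uniqueness is only assumed among solutions satisfying that condition.

\section{Introduction}

When the order parameter is not conserved, surface tension makes a droplet of one phase shrink inside the other phase. Lifshitz \cite{Lif} predicted that a droplet of diameter $N$ survives for a time of order $N^2$. On this scale its boundary should move with normal speed $\mathsf a\mathsf k$, where $\mathsf k$ is the curvature and the coefficient $\mathsf a$ depends on the direction. The response to a small field is described by a mobility $\mu$, see Spohn \cite{Spo}. In two dimensions, a trajectory with another normal speed $V$ should then have probability about $e^{-NI}$, with
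\begin{equation}\label{eq_action}
I=\int_0^Tdt\int_{\gamma_t}\frac{(V-\mathsf a\mathsf k)^2}{2\mu}\,d\mathsf s ,
\end{equation}
where $\mathsf s$ is the Euclidean arclength.

For the planar Ising model at zero temperature, the decay of the volume was studied in \cite{CSS} and the initial drift in \cite{CL}. Lacoin, Simenhaus and Toninelli \cite{LST} derived the motion by curvature. Functionals of the form \eqref{eq_action} were obtained in \cite{BBP} as sharp interface limits for Kac potentials and for the Glauber+Kawasaki process.

Dagallier \cite{Dag} obtained such a functional directly from a microscopic interface model, the contour dynamics. It is the zero temperature Ising dynamics supplemented with growth moves at the four extremal segments of the droplet, called poles. The main theorem of \cite{Dag} gives large deviation upper and lower bounds by the method of \cite{KOV}. Two parts of its proof are long. The first computes the slope of the curve at a pole. It uses tail bounds on the width and height of the curve, a comparison with a two-species zero-range process in a random window, and an equilibrium large deviation principle for that process. The second is topological: it establishes exponential tightness, and continuity properties of the functionals, on a space of curves that may be degenerate.

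This paper gives a proof that needs neither part. It rests on two observations.
\begin{itemize}
\item If the curve is coded by four binary words, two of the moves at a pole act only on the last letter of one word and the first letter of the next. Detailed balance for these two moves says that the slopes $u,v$ on the two sides of the pole satisfy $uv=e^{-2\beta}$ and $1-u=1-v$. Hence $u=v=e^{-\beta}$.
\item An event of probability at least $e^{-KN}$ contains a trajectory that obeys any given finite list of estimates whose failure is much less likely. It is enough to pass to the limit along one such trajectory for each $N$. The limit curves are Jordan curves at almost every time, so degenerate curves need not be analysed.
\end{itemize}
The other ingredients are known, and we reprove them in the form needed. The exponential martingales come from \cite{KOV}. The summation by parts along the curve, the control of the length through the invariant measure, the bound on the growth rate and the Feynman--Kac bound for a killed process are taken from \cite[Section 3.2 and Lemmas 6.1, 6.4, A.1]{Dag}. In place of the one and two block estimates of \cite{GPV}, we replace one letter at a time by a path argument, as is done for instance in \cite{BPGN}. The relation $1-u=1-v$ is analogous to the boundary condition at a driven tracer \cite{LOV}. The second observation is a pathwise form of the sequential approach to large deviations, see \cite{Mar}.

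Section~\ref{sec_model} presents the model and the results. Section~\ref{sec_change} computes the change of measures and proves the compactness statement. The upper and lower bounds follow in Sections~\ref{sec_upper} and~\ref{sec_lower}. The estimates at the poles are proven in Section~\ref{sec_poles}, and the remaining lemmas in Appendices~\ref{app_A} and~\ref{app_B}.

\section{Model and results}\label{sec_model}

\subsection{The contour dynamics}

Let $e_1=(1,0)$, $e_2=(0,-1)$, $e_3=-e_1$, $e_4=-e_2$, with indices modulo $4$. Distances, the length $|\gamma|$ of a curve and the arclength $\sigma$ are measured in the $1$-norm.

Let $\Omega$ be the set of closed Lipschitz curves $\gamma$, run clockwise and not necessarily simple, that surround the origin and consist of four consecutive arcs, the tangent to arc $k$ being
\begin{equation}\label{eq_tangent}
\mathbf t_k(\rho)=(1-\rho)e_k+\rho\, e_{k+1},\qquad \rho=\rho(\sigma)\in[0,1].
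\end{equation}
The \emph{droplet} $\Gamma$ consists of $\gamma$ and the points around which it winds; surrounding the origin means $0\in\Gamma$. By \eqref{eq_tangent},
\begin{equation}\label{eq_monotone}
x\cdot e_{k+1}\ \text{ is non-decreasing along arcs $k,k+1$ and non-increasing along the other two.}
\end{equation}
In particular, the length of $\gamma$ inside a given bounded set is bounded uniformly in $\gamma$. \emph{Pole $k$} is the segment of $\gamma$ on which $x\cdot e_{k+1}$ is minimal. For example, pole $1$ is the top of the curve. We call its first point $L_k$, and let arc $k$ run from $L_k$ to $L_{k+1}$.

The state space $\Omega_N\subset\Omega$ consists of the simple lattice curves of $(N^{-1}\Z)^2$ with at least two edges in each pole. A block is a face of this lattice. The following moves are made whenever the result is in $\Omega_N$:
\begin{itemize}
\item one block is added or removed, at rate $1/2$ (this flips a corner of the curve);
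\item \emph{growth}: two adjacent blocks are added on the outer side of a pole, at rate $e^{-2\beta}$ for each position;
\item \emph{deletion}, the reverse of growth: both blocks of a pole with two edges are removed, at rate $1$.
\end{itemize}
Fix $\beta>\log2$ and $T>0$. We write $\Prob^N_\beta$ for the law of $(\gamma^N_t)_{t\le T}$ when all rates are multiplied by $N^2$. Let $d_{L^1}(\gamma,\gamma')$ be the area of the symmetric difference of the droplets.

\begin{assu}\label{assu}
The set $\e\subset\Omega$ is closed for $d_{L^1}$, and there is $\kappa\in(0,1]$ such that every curve of $\e\cap\Omega_N$, $N\geq1$, satisfies
\begin{equation}\label{eq_ND}
\dist(0,\gamma)\ge\kappa,\qquad \dist(\text{arc }k,\text{arc }k+2)\ge\kappa\quad(k=1,2).
\end{equation}
The initial curves $\gamma_0^N\in\Omega_N$ are deterministic, have bounded lengths, and converge for $d_{L^1}$ to some $\gref\in\e$.
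\end{assu}

Note that \eqref{eq_ND} forces each arc to have length at least $\kappa$. The setting of \cite[Definitions 2.8 and 2.10]{Dag} is a special case. There $\e$ is a closed ball around $\gref$, and \eqref{eq_ND} is among the requirements on its radius. For completeness, Lemma~\ref{lemm_radius} shows that every small radius satisfies \eqref{eq_ND}.

\subsection{Results}

Let $E([0,T],\Omega)$ be the set of trajectories that are c\`adl\`ag for $d_{L^1}$ and satisfy $\int_0^T|\gamma_t|\,dt<\infty$. It carries the distance
\[
d_E(\gamma_\cdot,\gamma'_\cdot)=d^S_{L^1}(\gamma_\cdot,\gamma'_\cdot)+\int_0^Td_{\mathcal H}(\gamma_t,\gamma'_t)\,dt,
\]
where $d^S_{L^1}$ is the Skorokhod distance built on $d_{L^1}$ and $d_{\mathcal H}$ is the Hausdorff distance. Trajectories at distance zero are identified, and the words open and closed refer to this space. The subset of $\e$-valued trajectories is $E([0,T],\e)$. Among them, $E_{pp}$ denotes those whose four poles are points at almost every time.

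Let $\Ct=C^2_c(\R_+\times\R^2)$ and $\langle\Gamma,G_t\rangle=\int_\Gamma G(t,x)\,dx$. For $G\in\Ct$, set
\begin{align}
\mathsf B_G(t,\gamma)&=\int_{\gamma\setminus\text{poles}}\Big(\frac\rho2-\frac14\Big)\partial_\sigma G_t\,d\sigma-\Big(\frac12-e^{-\beta}\Big)\sum_{k=1}^4G_t(L_k),\nonumber\\
\ell_{G,t}(\gamma_\cdot)&=\langle\Gamma_t,G_t\rangle-\langle\Gref,G_0\rangle-\int_0^t\big[\langle\Gamma_s,\partial_sG_s\rangle+\mathsf B_G(s,\gamma_s)\big]\,ds,\label{eq_functionals}\\
J_{G,t}(\gamma_\cdot)&=\ell_{G,t}(\gamma_\cdot)-\frac12\int_0^t\!\int_{\gamma_s}\rho(1-\rho)\,G_s^2\,d\sigma\,ds.\nonumber
\end{align}
The rate function is $I_\beta=\sup_{G\in\Ct}J_{G,T}$ on $E_{pp}$, and $I_\beta=+\infty$ elsewhere. A trajectory of $E([0,\tau],\e)$ is a \emph{weak solution on $[0,\tau]$ with drift} $H\in\Ct$ if
\begin{equation}\label{eq_weak}
\ell_{G,t}(\gamma_\cdot)=\int_0^t\!\int_{\gamma_s}\rho(1-\rho)\,G_sH_s\,d\sigma\,ds\qquad\text{for all }G\in\Ct,\ t\le\tau .
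\end{equation}

These are the definitions of \cite{Dag}, where they are written with the tangent angle $\theta$. Indeed, on arc $1$ we have $d\sigma=(|\sin\theta|+|\cos\theta|)\,d\mathsf s$ and $\rho\,d\sigma=|\sin\theta|\,d\mathsf s$. The coefficients $\alpha,\mu$ of \cite{Dag} therefore satisfy
\[
\alpha(\theta)=\frac{\operatorname{sgn}(\sin2\theta)\cos2\theta}{4(|\sin\theta|+|\cos\theta|)^2}=\frac\rho2-\frac14,
\qquad
\mu(\theta)\,d\mathsf s=\frac{|\sin2\theta|\,d\mathsf s}{2(|\sin\theta|+|\cos\theta|)}=\rho(1-\rho)\,d\sigma .
\]
The same holds on the other arcs by $\pi/2$-periodicity. In the lattice directions, $\alpha$ is extended by continuity within each arc.

Let $\A$ be the set of trajectories of $E_{pp}$ that are, for some $H\in\Ct$, the only weak solution on $[0,T]$ with drift $H$. This is the set $\A_{\beta,T}$ of \cite{Dag}. We also use a second class. Say that a curve has \emph{slopes} $(u,v)\in(0,1)^2$ if, on each arc, the mean of $\rho$ over the initial piece of length $\epsilon$ tends to $u$ as $\epsilon\to0$, and the mean of $1-\rho$ over the final piece tends to $v$. Thus $u$ and $v$ are the proportions of the length that is perpendicular to a pole, just after and just before it. The poles of such a curve are points. A trajectory has slopes $(u,v)$ if this holds at almost every time.

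Let $\A^*$ be the set of $\bar\gamma_\cdot\in E_{pp}$ with the following property: $\bar\gamma_\cdot$ is a weak solution with some drift $H\in\Ct$, and for each $\tau\le T$, any weak solution on $[0,\tau]$ with drift $H$ and slopes $(e^{-\beta},e^{-\beta})$ is the restriction of $\bar\gamma_\cdot$.

\begin{theo}\label{theo_main}
Let $\beta>\log2$ and $T>0$, and let Assumption~\ref{assu} hold. For every closed set $F\subset E([0,T],\e)$,
\begin{equation}\label{eq_upper}
\limsup_{N\to\infty}\frac1N\log\Prob^N_\beta(\gamma^N_\cdot\in F)\le-\inf_FI_\beta .
\end{equation}
For every open set $O$ contained in $E([0,T],\e)$,
\begin{equation}\label{eq_lower}
\liminf_{N\to\infty}\frac1N\log\Prob^N_\beta(\gamma^N_\cdot\in O)\ge-\inf_{O\cap(\A\cup\A^*)}I_\beta .
\end{equation}
\end{theo}

With $\A$ alone in \eqref{eq_lower}, this is \cite[Theorem 2.17]{Dag}. The reason for adding $\A^*$ is the following fact, which comes out of the same proof.

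\begin{prop}\label{prop_nonunique}
Let $O$ be as in Theorem~\ref{theo_main}. If $\bar\gamma_\cdot\in O$ is a weak solution on $[0,T]$ with drift $H$, then there is another one. In other words, $O\cap\A=\emptyset$.
\end{prop}

\begin{rmk}
For a piecewise smooth solution with slopes $(u,v)$, an integration by parts shows that \eqref{eq_weak} imposes $u+v=2e^{-\beta}$ at the poles, but not $u=v$. The definition of $\A^*$ restores the missing condition. As in \cite{Dag}, uniqueness is a hypothesis of the lower bound: we do not study when it holds.
\end{rmk}

\subsection{Link with the exclusion process}\label{sec_words}

On arc $k$ of a lattice curve, write $0$ for an edge with direction $e_k$ and $1$ for an edge with direction $e_{k+1}$. Each arc starts with $00$ and ends with $0$. Conversely, if a closed path is made of four such arcs, then by \eqref{eq_monotone} their starting points are the $L_k$, and each pole has at least two edges. Let $w_k$ be the word between the initial $00$ and the final $0$ of arc $k$. It is empty if the arc has at most three edges.

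A \emph{bulk move} exchanges two different adjacent letters of some $w_k$, as in the simple exclusion process. It changes neither the other words nor $L_1,\dots,L_4$. All other moves are called \emph{pole moves}. Apart from growth, a curve admits at most $16$ of them. Two pole moves are especially simple:
\begin{equation}\label{eq_reactions}
(w_{k-1},w_k):\qquad (w,w')\longrightarrow(w0,\,1w'),\qquad\qquad (w,\,0w')\longrightarrow(w1,\,w').
\end{equation}
The first is growth on the first two edges of pole $k$. The second removes the corner block at $L_k$.

\begin{lemm}\label{lemm_local}
Let $N$ be large and $\gamma\in\e\cap\Omega_N$. Apply one of the transformations \eqref{eq_reactions} or its inverse, if the words have the required form, or rearrange one word so that no vertex moves by more than $4/N$. Then the result is in $\Omega_N$.
\end{lemm}

\begin{proof}
The new arcs start with $00$ and end with $0$. They moved by $O(1/N)$, so by \eqref{eq_ND} opposite arcs remain disjoint and the origin remains inside. Moreover, $(x-L_k)\cdot e_k$ is non-positive on arc $k-1$, and positive on arc $k$ except at $L_k$. Consecutive arcs therefore meet only at their common endpoint, and the path is simple.
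\end{proof}

It costs nothing to treat a family of dynamics. For small $\eta\in\R$, define $u,v$ and $a,b>0$ by
\begin{equation}\label{eq_parameters}
u=e^{-\beta}+\eta,\qquad v=e^{-\beta}-\eta,\qquad ab=uv,\qquad \frac ba=\frac{1-v}{1-u}.
\end{equation}
We take $|\eta|$ so small that $u,v\in(0,1)$ and $a,b<1/2$. Let $\nu(\gamma)$ be proportional to $a^{n_0}b^{n_1}$, where $n_0,n_1$ count the letters $0,1$ on the four arcs. There are at most $Cn^52^n$ curves with $n$ edges, so $\nu$ can be normalised to a probability on $\Omega_N$. To a move that changes $j\in\{1,2\}$ blocks, give the rate
\[
c(\gamma,\gamma')=\frac j2\,\min\Big\{1,\frac{\nu(\gamma')}{\nu(\gamma)}\Big\}.
\]
Then $\nu$ is reversible, and bulk moves preserve $\nu$ and have rate $1/2$. The two moves \eqref{eq_reactions} multiply $\nu$ by $ab$ and by $b/a$. A curve with $n$ edges admits at most $2n$ moves, each adding at most two edges, so the process does not explode. We write $\Prob^N$ for its law when the rates are multiplied by $N^2$.

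For $\eta=0$ one has $u=v=a=b=e^{-\beta}$ and $\Prob^N=\Prob^N_\beta$. Other values of $\eta$ serve only to prove Proposition~\ref{prop_nonunique}.

\subsection{Outline of the proof}

Section~\ref{sec_generator} expresses the action of the generator through local averages of the tangent, with errors controlled by the Dirichlet form. Section~\ref{sec_limits} deduces that any sequence of events whose probabilities are not superexponentially small contains a convergent sequence of trajectories, along which the exponential martingales converge to the functionals $J_{G,t}$. Each bound in Theorem~\ref{theo_main} follows by choosing suitable events. The six lemmas stated in Section~\ref{sec_change} are proven in Section~\ref{sec_poles} and the appendices, independently of the propositions that use them.

\section{Change of measures}\label{sec_change}

\subsection{Exponential martingales}

For $G\in\Ct$ and a move $\gamma\to\gamma'$, set $\Delta=N(\langle\Gamma',G_t\rangle-\langle\Gamma,G_t\rangle)$, so that $|\Delta|\le2\|G\|_\infty/N$. Define
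\begin{align}
\Lambda_G(t,\gamma)&=N\sum_{\gamma'}c(\gamma,\gamma')\big(e^{\Delta}-1\big),\label{eq_Lambda}\\
\frac1N\log M^G_t&=\langle\Gamma^N_t,G_t\rangle-\langle\Gamma^N_0,G_0\rangle-\int_0^t\big[\langle\Gamma^N_s,\partial_sG_s\rangle+\Lambda_G(s,\gamma^N_s)\big]\,ds.\label{eq_M}
\end{align}
The process $M^G$ is the usual exponential local martingale of a Markov chain \cite[Appendix 1.7]{KL}. Only $O(N)$ moves touch the support of $G$, so $\Lambda_{2G}-2\Lambda_G=N\sum_{\gamma'}c(\gamma,\gamma')(e^\Delta-1)^2$ is bounded uniformly in $N$ and $\gamma$. Hence $(M_t^G)^2\le e^{CN}M_t^{2G}$, with $C=C(G,T)$. It follows that $M^G$ is a martingale with second moment at most $e^{CN}$. The tilted law $\Prob^{N,H}=M_T^H\,\Prob^N$ therefore satisfies, for every event $\Ev$,
\begin{equation}\label{eq_transfer}
\Prob^{N,H}(\Ev)^2\le e^{CN}\,\Prob^N(\Ev).
\end{equation}

\subsection{Action of the generator}\label{sec_generator}

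Let $X_k:[0,l_k]\to\R^2$ be the arclength parametrisation of arc $k$. For $0<\epsilon<\kappa/2$, the mean of $\rho$ over $[\sigma,\sigma+\epsilon]$ is
$\rho^\epsilon_k(\sigma)=\epsilon^{-1}(X_k(\sigma+\epsilon)-X_k(\sigma))\cdot e_{k+1}$.
When all $l_k\geq\kappa$, define
\begin{align*}
\phi_k(t,x,\rho)&=\Big(\frac\rho2-\frac14\Big)\,\mathbf t_k(\rho)\cdot\nabla G_t(x)+\frac12\rho(1-\rho)\,G_t(x)^2,\\
\Lambda_G^\epsilon(t,\gamma)&=\sum_{k=1}^4\bigg[\int_0^{l_k-\epsilon}\phi_k\big(t,X_k(\sigma),\rho_k^\epsilon(\sigma)\big)\,d\sigma-\Big(\frac12-e^{-\beta}\Big)G_t(X_k(0))\bigg],\\
\Xi^\epsilon(\gamma)&=\sum_{k=1}^4\Big[\,\big|\rho^\epsilon_k(0)-u\big|+\big|1-\rho^\epsilon_k(l_k-\epsilon)-v\big|\,\Big].
\end{align*}
Our aim is to replace $\Lambda_G$ by $\Lambda^\epsilon_G$, and to show that $\Xi^\epsilon$ is small.

The following conventions hold in this subsection and in the proofs of its lemmas. Fix $A>0$ and $G\in\Ct$, and let $B_A=\{\gamma\in\Omega_N:|\gamma|\le A\}$, a finite set. Let $g:\Omega_N\to\R$ be supported in $B_A$ with $\nu(g^2)=1$, and set
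\[
m(f)=\nu(g^2f),\qquad D=D(g)=\frac12\sum_{\gamma,\gamma'\in\Omega_N}\nu(\gamma)c(\gamma,\gamma')\big(g(\gamma')-g(\gamma)\big)^2 .
\]
Constants may depend on $A,G,\kappa,u,v$, but not on $g$, $t$, $\epsilon$ or $N$. We take $N$ large in terms of $\epsilon$, put $h=\lfloor\epsilon N\rfloor$, and drop $t$ from the notation.

The first lemma uses only reversibility.

\begin{lemm}[Currents]\label{lemm_current}
Let $\Lambda_G^{\mathrm{pole}}$ be the contribution of the pole moves to \eqref{eq_Lambda}. Then
\[
|m(\Lambda_G)|\le C+ND,\qquad |m(\Lambda_G^{\mathrm{pole}})|\le CN^{-1/2}(1+ND).
\]
\end{lemm}

\begin{lemm}[Replacement]\label{lemm_replacement}
Let $g$ be supported in $B_A\cap\e$. Let $\xi_1,\dots,\xi_n$ be the letters of $w_k$, numbered from either end, where $n=n(\gamma)$. There are numbers $D_r\ge0$ with $\sum_{r\geq1} D_r\le4D$ and the following property. Let $I$ be an interval of $h$ positive integers, and $\xi_I=h^{-1}\sum_{i\in I}\xi_i$. Let $\Psi:\Omega_N\to[-1,1]$ vanish when $n<\max I$, and be unchanged by bulk moves that exchange two letters of $w_k$ with labels in $I$. Then, for distinct $i,j\in I$,
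\[
\big|m\big(\Psi\,(\xi_i-\xi_I)\big)\big|+\big|m\big(\Psi\,(\xi_i\xi_j-\xi_I^2)\big)\big|\le C\Big(h\sum_{r\in I}D_r\Big)^{1/2}+\frac Ch .
\]
\end{lemm}

Let $\mathsf u_k$ be the indicator that $w_k$ starts with $1$, and $\mathsf v_k$ the indicator that $w_{k-1}$ ends with $0$.

\begin{lemm}[Slopes]\label{lemm_slopes}
If $g$ is supported in $B_A\cap\e$, then for each $k$,
\[
m(\Xi^\epsilon)+\big|m\big(G(L_k)(\mathsf u_k+\mathsf v_k-u-v)\big)\big|\le C\epsilon^{1/4}(1+ND).
\]
\end{lemm}

\begin{prop}\label{prop_generator}
If $g$ is supported in $B_A\cap\e$, then $|m(\Lambda_G-\Lambda_G^\epsilon)|\le C\epsilon^{1/4}(1+ND)$.
\end{prop}

\begin{proof}
Let $\gamma\in B_A\cap\e$. Write $w_k=\xi_1\cdots\xi_n$, and let $x_0,\dots,x_n$ be the corresponding vertices, so that $x_i-x_{i-1}=\mathbf t_k(\xi_i)/N$. By Lemma~\ref{lemm_local}, every exchange of different letters $\xi_i,\xi_{i+1}$ is allowed. It concerns the block with centre $y_i=(x_{i-1}+x_{i+1})/2$, which is added if $\xi_i=1$ and removed if $\xi_i=0$. Thus $\Delta=(\xi_i-\xi_{i+1})G(y_i)/N+O(N^{-3})$, and these moves contribute to $\Lambda_G$ the amount
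\[
\frac12\sum_{i=1}^{n-1}(\xi_i-\xi_{i+1})G(y_i)+\frac1{4N}\sum_{i=1}^{n-1}(\xi_i+\xi_{i+1}-2\xi_i\xi_{i+1})G(y_i)^2+O(1/N).
\]
After summation by parts, the first term equals
\[
\frac12\Big(\xi_1-\frac12\Big)G(y_1)-\frac12\Big(\xi_n-\frac12\Big)G(y_{n-1})+\frac12\sum_{i=2}^{n-1}\Big(\xi_i-\frac12\Big)\big(G(y_i)-G(y_{i-1})\big).
\]
Here $y_i-y_{i-1}=N^{-1}\mathbf t_k\big((\xi_{i-1}+\xi_{i+1})/2\big)$, while $y_1$ and $y_{n-1}$ are within $O(1/N)$ of $L_k$ and $L_{k+1}$. Summing over $k$ gives
\begin{equation}\label{eq_expansion}
\Lambda_G=\Lambda_G^{\mathrm{pole}}+\sum_{k=1}^4\bigg[\frac{\mathsf u_k+\mathsf v_k-1}2\,G(L_k)+\frac1N\sum_{i=0}^{n-3}\psi_k(x_i;\xi_{i+1},\xi_{i+2},\xi_{i+3})\bigg]+O(1/N),
\end{equation}
where $n,x_i,\xi_i$ refer to $w_k$ and
\[
\psi_k(x;\xi,\xi',\xi'')=\Big(\frac{\xi'}2-\frac14\Big)\,\mathbf t_k\Big(\frac{\xi+\xi''}2\Big)\cdot\nabla G(x)+\frac14(\xi+\xi'-2\xi\xi')\,G(x)^2 .
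\]
Lemma~\ref{lemm_current} disposes of $\Lambda_G^{\mathrm{pole}}$. Lemma~\ref{lemm_slopes} replaces $(\mathsf u_k+\mathsf v_k-1)/2$ by $e^{-\beta}-1/2$.

In the sum over $i$, discard the terms with $i>n-h$, at cost $O(\epsilon)$. The polynomial $\psi_k$ has degree two, contains no square of a letter, and satisfies $\psi_k(x;\rho,\rho,\rho)=\phi_k(x,\rho)$. Exchanges within $I_i=\{i+1,\dots,i+h\}$ change neither $x_i$ nor $n$. We may therefore apply Lemma~\ref{lemm_replacement}, with $\Psi$ proportional to a coefficient of $\psi_k(x_i;\cdot)$ times $\one_{n\ge i+h}$, and replace the $i$-th term by $\phi_k(x_i,\xi_{I_i})$. By the Cauchy--Schwarz inequality, the total error is at most
\[
\frac CN\sum_{0\le i\le AN}\bigg[\Big(h\sum_{r\in I_i}D_r\Big)^{1/2}+\frac1h\bigg]\le C\epsilon\sqrt{ND}+\frac Ch .
\]
What remains is a Riemann sum, equal to the integral in $\Lambda^\epsilon_G$ up to $O(1/h)$.
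\end{proof}

\subsection{From microscopic to macroscopic trajectories}\label{sec_limits}

Two lemmas turn these estimates into statements about the process.

\begin{lemm}[Length]\label{lemm_length}
For each $K$ there is $A$ such that $\Prob^N(\sup_{t\le T}|\gamma_t^N|>A)\le e^{-KN}$ for large $N$.
\end{lemm}

\begin{lemm}[Feynman--Kac bound]\label{lemm_FK}
There is $R_0>0$ such that the following holds for large $N$. Let $B\subset\Omega_N$ be finite, and let $V:[0,T]\times B\to[-N^2,N^2]$ be continuous in time. Suppose that $\nu(g^2V_t)\le1+ND(g)$ for all $t$ and all $g$ supported in $B$ with $\nu(g^2)=1$. Then, for $R\geq R_0$, with probability at least $1-e^{-(R-R_0)N}$,
\[
\int_s^tV_r(\gamma_r^N)\,dr\le R\qquad\text{for every interval $[s,t)\subset[0,T]$ on which }\gamma_\cdot^N\text{ stays in }B .
\]
\end{lemm}

We also need a compact set of curves. A \emph{marked curve} is an element of $\Omega$ together with a splitting into four arcs $X_k:[0,l_k]\to\R^2$ satisfying \eqref{eq_tangent}. Its marks $X_k(0)$ need not be the $L_k$, but lattice curves are always marked at the $L_k$. Extend $X_k$ by a constant beyond $l_k$, and set $d_\infty=\max_k\sup_\sigma|X_k(\sigma)-X_k'(\sigma)|$. Let $\K$ be the $d_\infty$-closure of the set of all lattice curves of length at most $A$. Let $\K'\subset\K$ be the closed subset on which opposite arcs are at distance at least $\kappa$.

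\begin{lemm}[Curves]\label{lemm_curves}
\begin{enumerate}
\item $\K$ is compact, and convergence in $\K$ implies convergence for $d_{L^1}$ and $d_{\mathcal H}$.
\item On $\K'$, the functions $\Xi^\epsilon$ and $\Lambda_G^\epsilon$ are continuous, and bounded uniformly in $\epsilon$.
\item An element of $\K'$ with $\lim_{\epsilon\to0}\Xi^\epsilon=0$ is a Jordan curve whose poles are its four marks. In particular it has slopes $(u,v)$. Two such elements at $d_{L^1}$-distance zero are equal.
\end{enumerate}
\end{lemm}

Call $G\in\Ct$ \emph{static} if it does not depend on $t\in[0,T]$. Fix a countable additive group $\Ct_0=\{G^1,G^2,\dots\}\subset\Ct$ that is dense for the $C^1$ norm, and whose static elements are dense in $L^1(\R^2)$. It can be chosen to contain any given drift $H$. Set
\[
\tau_N=T\wedge\inf\{t:\gamma_t^N\notin\e\}.
\]

\begin{prop}\label{prop_selection}
Let $\Ev_N$ be events with $\limsup_N N^{-1}\log\Prob^N(\Ev_N)>-\infty$. Along a subsequence, one can choose trajectories $\gamma^N_\cdot\in\Ev_N$ for which $\tau_N$ has a limit $\tau$, and find $\gamma_\cdot\in E([0,\tau],\e)$, such that:
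\begin{enumerate}
\item[(i)] $\gamma^N_\cdot\to\gamma_\cdot$ for $d_E$ on $[0,\tau]$. If $\gamma_\tau$ is in the $d_{L^1}$-interior of $\e$, then $\tau_N=T$ for large $N$.
\item[(ii)] $\gamma_\cdot$ has bounded length and slopes $(u,v)$.
\item[(iii)] $N^{-1}\log M^G_{t\wedge\tau_N}(\gamma^N_\cdot)\to J_{G,t}(\gamma_\cdot)$ for all $G\in\Ct_0$ and $t\le\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: choice of the trajectories.}
Fix $K>0$ with $\Prob^N(\Ev_N)\ge e^{-KN}$ for infinitely many $N$. Take $A$ from Lemma~\ref{lemm_length} applied to $K+1$. Put $R=R_0+K+1$ and $\epsilon_j=\kappa j^{-8}/4$. Consider the following countable list of properties, indexed by $G\in\Ct_0$, $j\ge1$ and rational $s\in[0,T]$:
\begin{align}
\langle\Gamma_t^N,G\rangle-\langle\Gamma_s^N,G\rangle&\le2R+C_G(t-s)\quad\text{for all }t\in[s,T]\qquad(G\text{ static}),\label{eq_P1}\\
\sup_{t\le\tau_N}\Big|\int_0^t(\Lambda_G-\Lambda_G^{\epsilon_j})(r,\gamma_r^N)\,dr\Big|&\le C_G\,j^{-2},\label{eq_P2}\\
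\int_0^{\tau_N}\Xi^{\epsilon_j}(\gamma_r^N)\,dr&\le C\,j^{-2}.\label{eq_P3}
\end{align}
For suitable constants $C_G,C$, independent of $j$ and $s$, the probability that the length stays at most $A$ while a given property fails is at most $2e^{-(K+1)N}$ for large $N$. For \eqref{eq_P2} and \eqref{eq_P3}, apply Lemma~\ref{lemm_FK} with $B=B_A\cap\e$ to multiples of $\pm(\Lambda_G-\Lambda_G^{\epsilon_j})$ and of $\Xi^{\epsilon_j}$. Its hypotheses hold by Proposition~\ref{prop_generator}, Lemma~\ref{lemm_slopes} and the crude bound $\Lambda_G=O(N)$. The left side of \eqref{eq_P1} equals $N^{-1}\log(M_t^G/M_s^G)+\int_s^t\Lambda_G\,dr$. Bound the first term by $R$ with Doob's inequality. Bound the second with Lemmas~\ref{lemm_current} and~\ref{lemm_FK}, taking $B=B_A$ and $V=\Lambda_G-C_G$.

Given finitely many of the properties, there are thus arbitrarily large $N$ for which some trajectory of $\Ev_N$, of length at most $A$, satisfies them all. So, along a subsequence, we can choose $\gamma^N_\cdot\in\Ev_N$ with values in $\K$ such that each property holds for all large $N$. We may assume $\tau_N\to\tau$. The rest of the proof is deterministic.

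\medskip\noindent\textbf{Step 2: convergence of the droplets.}
Apply \eqref{eq_P1} to $\pm qG$, with $q$ a large integer and $s$ in a fine finite grid, and divide by $q$. For each static $G\in\Ct_0$, this gives
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\sup_{|t-s|\le\delta}\big|\langle\Gamma_t^N,G\rangle-\langle\Gamma_s^N,G\rangle\big|=0 .
\]
By Lemma~\ref{lemm_curves}, the indicators of the droplets lie in a compact subset of $L^1(\R^2)$. The functionals $\langle\cdot,G\rangle$ are continuous and separate its points, so the same limit holds with $d_{L^1}(\gamma^N_t,\gamma^N_s)$ in the supremum. By the Arzel\`a--Ascoli theorem, along a further subsequence, $\one_{\Gamma_t^N}$ converges in $L^1$, uniformly on $[0,T]$, to a continuous path $\one_{S_t}$.

\medskip\noindent\textbf{Step 3: convergence of the curves.}
Choose $j_N\to\infty$ such that $\gamma^N_\cdot$ satisfies \eqref{eq_P3} for all $j\le j_N$, and set
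\[
U_N(t)=\one_{t<\tau_N}\sum_{j\le j_N}\Xi^{\epsilon_j}(\gamma_t^N),\qquad\text{so that}\qquad\int_0^TU_N(t)\,dt\le C .
\]
Fix $t<\tau$, and consider a limit point of $\gamma_t^N$ along a subsequence on which $U_N(t)$ is bounded. It lies in $\K'$ and satisfies $\sum_j\Xi^{\epsilon_j}<\infty$. Since $\rho$ is bounded and $\epsilon_{j+1}/\epsilon_j\to1$, it satisfies $\lim_{\epsilon\to0}\Xi^\epsilon=0$. Its droplet is $S_t$ up to a null set. By Lemma~\ref{lemm_curves}, there is at most one such limit point, and it has slopes $(u,v)$. As $\K$ is compact, for every $\lambda>0$,
\[
d_\infty(\gamma_t^N,\gamma_t^{N'})\,\one_{U_N(t)\le\lambda}\,\one_{U_{N'}(t)\le\lambda}\longrightarrow0\qquad\text{as }N,N'\to\infty .
\]
Dominated convergence and Markov's inequality give $\limsup_{N,N'}\int_0^\tau d_\infty(\gamma_t^N,\gamma_t^{N'})\,dt\le C/\lambda$. The sequence is therefore Cauchy in $L^1([0,\tau];\K)$. Along a further subsequence, $\gamma_t^N$ converges in $\K$ to some $\gamma_t$ for almost every $t\le\tau$. At the remaining times, let $\gamma_t$ be any limit point.

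By Fatou's lemma, $\liminf_NU_N(t)<\infty$ for almost every $t$, which proves (ii). The droplet of $\gamma_t$ is $S_t$ up to a null set, so $\gamma_\cdot$ is continuous for $d_{L^1}$. It takes values in $\e$, because $\e$ is closed and contains $\gref$. Convergence for $d_E$ follows from Step 2 and Lemma~\ref{lemm_curves}. Finally, $d_{L^1}(\gamma^N_{\tau_N},\gamma_\tau)\to0$, while $\gamma^N_{\tau_N}\notin\e$ whenever $\tau_N<T$. This proves (i).

\medskip\noindent\textbf{Step 4: convergence of the martingales.}
The volume terms in \eqref{eq_M} converge by Step 2. By \eqref{eq_P2}, Lemma~\ref{lemm_curves} and dominated convergence,
\[
\limsup_{N\to\infty}\Big|\int_0^{t\wedge\tau_N}\Lambda_G(s,\gamma_s^N)\,ds-\int_0^t\Lambda_G^{\epsilon_j}(s,\gamma_s)\,ds\Big|\le C_G\,j^{-2}.
\]
For almost every $s$, the poles of $\gamma_s$ are its marks. Lebesgue's differentiation theorem then shows that $\Lambda_G^{\epsilon}(s,\gamma_s)\to\mathsf B_G(s,\gamma_s)+\frac12\int_{\gamma_s}\rho(1-\rho)G_s^2\,d\sigma$, boundedly, as $\epsilon\to0$. Letting $j\to\infty$ gives (iii).
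\end{proof}

Since the limit $\gamma_\cdot$ has bounded length, $G\mapsto J_{G,t}(\gamma_\cdot)$ is continuous for the $C^1$ norm. Upper bounds on it therefore extend from $\Ct_0$ to $\Ct$.

\section{Large deviation upper bound}\label{sec_upper}

We prove \eqref{eq_upper}. Take $\eta=0$, and let $K$ be any real number such that the left side of \eqref{eq_upper} is larger than $-K$. If there is none, there is nothing to prove. Then $\Prob^N(\gamma^N_\cdot\in F)\ge2e^{-KN}$ for infinitely many $N$. Each $M^G_T$ has mean one, so by Markov's inequality the event
\[
\Ev_N=\big\{\gamma^N_\cdot\in F\big\}\cap\big\{M_T^{G^i}\le Ne^{KN}\text{ for all }i\le N\big\}
\]
has probability at least $e^{-KN}$ for these $N$. On this event $\tau_N=T$. The trajectory $\gamma_\cdot$ given by Proposition~\ref{prop_selection} belongs to $F$ by (i), and to $E_{pp}$ by (ii). By (iii), $J_{G,T}(\gamma_\cdot)\le K$ for all $G\in\Ct_0$, hence for all $G\in\Ct$. Thus $\inf_FI_\beta\le K$, which proves \eqref{eq_upper}. \qed

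\medskip
The proof shows that the infimum in \eqref{eq_upper} may be restricted to trajectories with slopes $(e^{-\beta},e^{-\beta})$.

\section{Lower bound and hydrodynamic limits}\label{sec_lower}

\subsection{Limits of the tilted processes}

\begin{lemm}\label{lemm_hydro}
Let $H\in\Ct_0$, and let $\Ev_N$ be events with $\limsup_N\Prob^{N,H}(\Ev_N)>0$. Then the conclusion of Proposition~\ref{prop_selection} holds with a limit $\gamma_\cdot$ that is a weak solution on $[0,\tau]$ with drift $H$.
\end{lemm}

\begin{proof}
Under $\Prob^{N,H}$, each $M^G/M^H$ is a martingale with mean one. By Doob's inequality, the event
\[
\big\{M_t^{G^i}\le N^2M_t^H\text{ for all }t\le T,\ i\le N\big\}
\]
has $\Prob^{N,H}$-probability at least $1-1/N$. By \eqref{eq_transfer}, Proposition~\ref{prop_selection} applies to its intersection with $\Ev_N$. The limit satisfies $J_{G,t}(\gamma_\cdot)\le J_{H,t}(\gamma_\cdot)$ for all $G\in\Ct$ and $t\le\tau$. So the derivative of $\lambda\mapsto J_{H+\lambda G,t}(\gamma_\cdot)$ vanishes at $0$, and this is \eqref{eq_weak}.
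\end{proof}

\subsection{The lower bound}

Let $O\subset E([0,T],\e)$ be open and $\bar\gamma_\cdot\in O$. Choose $\zeta>0$ such that $O$ contains the $d_E$-ball of radius $3\zeta$ around $\bar\gamma_\cdot$. Then
\begin{equation}\label{eq_interior}
\gamma'\in\Omega,\quad t\le T,\quad d_{L^1}(\gamma',\bar\gamma_t)\le\zeta\qquad\Longrightarrow\qquad\gamma'\in\e .
\end{equation}
Indeed, replacing $\bar\gamma_\cdot$ by $\gamma'$ on $[t,t+\delta)\cap[0,T]$ gives a trajectory in that ball when $\delta$ is small.

Now take $\eta=0$, and suppose that $\bar\gamma_\cdot\in O\cap\A^*$, with drift $H$. For $\delta>0$, set
\[
\mathcal V_N=\big\{\gamma^N_\cdot\in O,\ N^{-1}\log M_T^H\le J_{H,T}(\bar\gamma_\cdot)+\delta\big\}.
\]
We claim that $\Prob^{N,H}(\mathcal V_N)\to1$. If not, apply Lemma~\ref{lemm_hydro} to the complements. The limit is a weak solution on $[0,\tau]$ with slopes $(e^{-\beta},e^{-\beta})$, so it is the restriction of $\bar\gamma_\cdot$. By \eqref{eq_interior} and (i), $\tau_N=T$ for large $N$. Then (i) and (iii) show that the chosen trajectories eventually belong to $\mathcal V_N$, a contradiction. Since
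\[
\Prob^N_\beta(\gamma^N_\cdot\in O)\ge e^{-N(J_{H,T}(\bar\gamma_\cdot)+\delta)}\,\Prob^{N,H}(\mathcal V_N)\qquad\text{and}\qquad J_{H,T}(\bar\gamma_\cdot)\le I_\beta(\bar\gamma_\cdot),
\]
the left side of \eqref{eq_lower} is at least $-I_\beta(\bar\gamma_\cdot)$. Together with Proposition~\ref{prop_nonunique}, proven next, this gives \eqref{eq_lower}. \qed

\subsection{Non-uniqueness without the condition on the slopes}

\begin{proof}[Proof of Proposition~\ref{prop_nonunique}]
We modify $\bar\gamma_\cdot$ on a short final interval $[s,T]$. By Lemma~\ref{lemm_approx}, $\bar\gamma_s$ is a $d_{L^1}$-limit of curves of $\Omega_N$ with bounded lengths. Start the dynamics with parameter $\eta$ from these curves at time $s$, and apply Lemma~\ref{lemm_hydro} on $[s,T]$, with $\Ev_N$ the whole space. We obtain a weak solution $\gamma_\cdot$ with drift $H$ on some interval $[s,\tau]$. It starts from $\bar\gamma_s$ and has slopes $(e^{-\beta}+\eta,e^{-\beta}-\eta)$.

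Let us show that $\tau=T$ if $s$ is close to $T$. Take $\zeta$ from \eqref{eq_interior}, and $\Phi\in C^2_c(\R^2)$ with $\|\Phi-\one_{\bar\Gamma_T}\|_{L^1}\le\zeta/4$. Test the equation for $\gamma_\cdot$ with $1-2\Phi$, cut off outside a box containing all the curves $\gamma_t$. Only the parts of the curves in the supports of $\Phi$ and $H$ contribute to the line integrals. Hence $|\langle\Gamma_\tau,1-2\Phi\rangle-\langle\bar\Gamma_s,1-2\Phi\rangle|\le C(T-s)$, where $C$ depends only on $\Phi$ and $H$. It follows that
\[
d_{L^1}(\gamma_\tau,\bar\gamma_T)-d_{L^1}(\bar\gamma_s,\bar\gamma_T)=\int(\one_{\Gamma_\tau}-\one_{\bar\Gamma_s})(1-2\,\one_{\bar\Gamma_T})\,dx\le C(T-s)+\frac\zeta2 .
\]
Moreover $d_{L^1}(\bar\gamma_s,\bar\gamma_T)\to0$ as $s\uparrow T$, because $\bar\gamma_\cdot$ has left limits and \eqref{eq_weak} excludes jumps. So, for some $s<T$ independent of $\eta$, we have $d_{L^1}(\gamma_\tau,\bar\gamma_T)<\zeta$. Then $\gamma_\tau$ is interior to $\e$ by \eqref{eq_interior}, and $\tau=T$ by (i).

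Following $\bar\gamma_\cdot$ up to time $s$ and $\gamma_\cdot$ afterwards gives a weak solution on $[0,T]$. Different values of $\eta$ give different slopes on $[s,T]$, hence different solutions.
\end{proof}

\section{Behaviour of the poles}\label{sec_poles}

\subsection{Control of the length}

Let $\Prob^\nu$ be the law of the process started from $\nu$. The normalising constant of $\nu$ does not depend on $N$, and $|\gamma_0^N|$ is bounded. So $\nu(\gamma_0^N)\ge e^{-C_0N}$ for some $C_0$, that is,
\begin{equation}\label{eq_stationary}
\Prob^N\le e^{C_0N}\,\Prob^\nu .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemm_length}]
To visit a curve $\gamma$, the stationary process must start there or jump there. The expected number of jumps into $\gamma$ equals the expected number of jumps out of it, which is at most $2TN^3|\gamma|\,\nu(\gamma)$. Counting curves by their number of edges,
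\[
\Prob^\nu\Big(\sup_{t\le T}|\gamma_t^N|>A\Big)\le CN^2\sum_{n>AN}n^6\big(2\max\{a,b\}\big)^n .
\]
Since $2\max\{a,b\}<1$, the lemma follows from \eqref{eq_stationary}.
\end{proof}

\subsection{Currents}

\begin{proof}[Proof of Lemma~\ref{lemm_current}]
In sums over moves $\gamma\to\gamma'$, write $\nu c=\nu(\gamma)c(\gamma,\gamma')$, $g=g(\gamma)$ and $g'=g(\gamma')$. Let $\mathcal S$ be a set of moves stable under reversal. Let $\Lambda_G^{\mathcal S}$ be its contribution to \eqref{eq_Lambda}, and let $r_{\mathcal S}=\sum_{\mathcal S}\nu c\,g^2$ be its mean total rate. Reversing a move preserves $\nu c$ and changes the sign of $\Delta$. Since $N(e^\Delta-1)=N\Delta+O(1/N)$,
\[
m(\Lambda_G^{\mathcal S})=\frac12\sum_{\mathcal S}\nu c\;N\Delta\,(g-g')(g+g')+O(r_{\mathcal S}/N)=O\Big(\sqrt{D\,r_{\mathcal S}}+r_{\mathcal S}/N\Big).
\]
For the set of all moves, $r_{\mathcal S}\le2AN$, which gives the first bound.

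For the pole moves, use $g^2\le2g'^2+2(g-g')^2$ and reversibility:
\[
\sum_{\text{growth}}\nu c\,g^2\le2\sum_{\text{deletion}}\nu c\,g^2+2D\le8+2D .
\]
The other pole moves have total rate at most $16$. Thus $r_{\mathcal S}\le C(1+D)$, and
$|m(\Lambda_G^{\mathrm{pole}})|\le C(\sqrt D+D+1/N)\le CN^{-1/2}(1+ND)$.
\end{proof}

\subsection{Value of the slopes}

\begin{proof}[Proof of Lemma~\ref{lemm_slopes}]
Fix $k$ and write $\mathsf u,\mathsf v$ for $\mathsf u_k,\mathsf v_k$. Let $\hat u$ be the proportion of $1$'s among the first $h$ letters of $w_k$, and $\hat v$ the proportion of $0$'s among the last $h$ letters of $w_{k-1}$. Set
\[
f_1=\hat u\hat v-uv,\qquad f_2=(1-u)(1-\hat v)-(1-v)(1-\hat u).
\]
All these functions are set to zero if one of the two words has fewer than $h$ letters. This does not happen on $\e$, nor after a move \eqref{eq_reactions} or its inverse from $\e$. We write $\approx$ for equality up to $O(\sqrt\epsilon\,(1+ND))$. Note that $\sqrt{hD}+1/h\approx0$ for large $N$.

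Let $\gamma\mapsto\gamma'$ be one of the two injective maps \eqref{eq_reactions}, with domain $S$ and image $S'$. It multiplies $\nu$ by a constant $\lambda$, and its rate is bounded below. It changes $\hat u$ and $\hat v$ by at most $1/h$. For $f\in\{f_1,f_2\}$, a change of variables and the Cauchy--Schwarz inequality give
\[
m(f\one_{S'})-\lambda\,m(f\one_S)=\lambda\sum_{\gamma\in S}\nu(\gamma)\big[g(\gamma')^2f(\gamma')-g(\gamma)^2f(\gamma)\big]=O\big(\sqrt D+1/h\big).
\]
By Lemma~\ref{lemm_local} and \eqref{eq_parameters}, on $\e$ the triple $(\one_S,\one_{S'},\lambda)$ equals $(1,\mathsf u\mathsf v,uv)$ for the first map, and $\big(1-\mathsf u,\,1-\mathsf v,\,\frac{1-v}{1-u}\big)$ for the second. Therefore
\[
m\big(f_1\,[\mathsf u\mathsf v-uv]\big)\approx0,\qquad m\big(f_2\,[(1-u)(1-\mathsf v)-(1-v)(1-\mathsf u)]\big)\approx0 .
\]
Exchanges among the first $h$ letters of $w_k$ do not affect $\hat u,\hat v,\mathsf v$. So Lemma~\ref{lemm_replacement} replaces $\mathsf u$ by $\hat u$ in both relations. It then replaces $\mathsf v$ by $\hat v$ in the same way. The result is
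\[
m(f_1^2)\approx0,\qquad m(f_2^2)\approx0 .
\]
Now
\[
f_1=\hat v\,(\hat u-u)+u\,(\hat v-v),\qquad f_2=(1-v)(\hat u-u)-(1-u)(\hat v-v).
\]
The determinant of this linear system has modulus at least $u(1-v)$. Hence $|\hat u-u|+|\hat v-v|\le C(|f_1|+|f_2|)$, and
\[
m\big(|\hat u-u|+|\hat v-v|\big)\le C\epsilon^{1/4}(1+ND).
\]
This bounds $m(\Xi^\epsilon)$, since $\hat u$ and $\hat v$ differ from $\rho_k^\epsilon(0)$ and $1-\rho^\epsilon_{k-1}(l_{k-1}-\epsilon)$ by $O(1/h)$. Finally, bulk moves fix $L_k$, so Lemma~\ref{lemm_replacement} gives $m\big(G(L_k)(\mathsf u+\mathsf v-\hat u-\hat v)\big)\approx0$. The lemma follows.
\end{proof}

\appendix

\section{Feynman--Kac bound and replacement lemma}\label{app_A}

Below, $\|\cdot\|$ is the norm of $L^2(\nu)$.

\begin{proof}[Proof of Lemma~\ref{lemm_FK}]
Fix $s\le t$ first. For $r\le t$, let $f_r(\gamma)$ be the expectation of
\[
\exp\Big(N\int_r^tV_{r'}(\gamma^N_{r'})\,dr'\Big)\,\one\{\gamma^N_\cdot\text{ stays in $B$ on }[r,t]\}
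\]
given $\gamma_r^N=\gamma$. It vanishes outside $B$, and $f_t=\one_B$. On the finite set $B$ it solves $-\partial_rf_r=N^2\mathcal Lf_r+NV_rf_r$, where $\mathcal L$ is the generator with rates $c$. By the hypothesis on $V$,
\[
-\tfrac12\,\partial_r\|f_r\|^2=-N^2D(f_r)+N\nu(f_r^2V_r)\le N\|f_r\|^2 .
\]
Hence $\nu(f_s)\le\|f_s\|\le e^{NT}$. By \eqref{eq_stationary} and Markov's inequality, the $\Prob^N$-probability of staying in $B$ on $[s,t]$ with $\int_s^tV>R-2$ is at most $e^{(C_0+T+2-R)N}$.

Take a union bound over the $O(N^4)$ pairs $s,t\in N^{-2}\Z\cap[0,T]$. Since $|V|\le N^2$, shrinking an arbitrary interval $[s,t)$ to such a closed interval, or to the empty set, changes the integral by at most $2$. So $R_0=C_0+T+3$ is suitable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm_replacement}]
Let $\pi_r$ exchange the letters $r$ and $r+1$ of $w_k$ if they exist and the result is in $\Omega_N$, and do nothing otherwise. This is an involution of $\Omega_N$ that preserves $\nu$. Set $D_r=\|g\circ\pi_r-g\|^2$. Bulk moves have rate $1/2$, so $\sum_rD_r\le4D$.

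For $p<q$ in $I$, the map $\pi=\pi_p\cdots\pi_{q-2}\,\pi_{q-1}\,\pi_{q-2}\cdots\pi_p$ is again an involution preserving $\nu$. Thus, for $|f|\le1$,
\begin{equation}\label{eq_path}
|m(f\circ\pi)-m(f)|\le\nu\big(|g^2\circ\pi-g^2|\big)\le2\|g\circ\pi-g\|\le4\sum_{r=p}^{q-1}D_r^{1/2}\le4\Big(h\sum_{r\in I}D_r\Big)^{1/2}.
\end{equation}
Suppose that $\gamma\in\e$ and $n\ge\max I$. During the successive exchanges, each partial sum of the letters changes by at most $2$, so each vertex stays within $4/N$ of its initial position. By Lemma~\ref{lemm_local}, no exchange is suppressed. So $\pi$ simply exchanges the letters $p$ and $q$ of $\gamma$.

Apply \eqref{eq_path} to $f=\Psi\xi_i$ and to $f=\Psi\xi_i\xi_j$. It shows that moving one index to another free position of $I$ changes $m(f)$ by at most the right side of \eqref{eq_path}. Any pair of distinct indices is reached from $\{i,j\}$ in at most two such steps. It remains to average over the positions: the mean of $\xi_{i'}$ is $\xi_I$, and the mean of $\xi_{i'}\xi_{j'}$ over $i'\ne j'$ is $\xi_I^2+O(1/h)$.
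\end{proof}

\section{Topology results}\label{app_B}

\begin{proof}[Proof of Lemma~\ref{lemm_curves}]
1. The maps $X_k$ are uniformly bounded, $1$-Lipschitz and constant beyond $A$. Condition \eqref{eq_tangent} says that $X_k\cdot e_k$ and $X_k\cdot e_{k+1}$ are non-decreasing, and that $(X_k(\sigma)-X_k(0))\cdot(e_k+e_{k+1})=\sigma\wedge l_k$. This passes to uniform limits, and shows that $l_k$ is continuous.

Join two marked curves at distance $\delta$ by linear interpolation. A point in one droplet but not in the other is met by this homotopy, so it lies within $\delta$ of both curves. The curves, and also the droplets, are thus at Hausdorff distance at most $\delta$. In particular, limits surround the origin, and $\K$ is compact by the Arzel\`a--Ascoli theorem. The $\delta$-neighbourhood of a curve of $\K$ has area $O(\delta)$, which gives convergence for $d_{L^1}$.

2. This is immediate from the formulas, as $l_k\geq\kappa$ on $\K'$.

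3. Each arc is injective, and opposite arcs are disjoint. The function $(x-X_k(0))\cdot e_k$ is non-positive on arc $k-1$. Because $u<1$, it is positive on arc $k$ except at $X_k(0)$. So the curve is a Jordan curve. Because $u,v>0$, \eqref{eq_monotone} shows that $X_k(0)$ is the only minimiser of $x\cdot e_{k+1}$; it is therefore pole $k$. The droplet of a Jordan curve is the closure of its interior, so it is determined by its class modulo null sets. It determines in turn the curve, its poles and its arcs.
\end{proof}

\begin{lemm}\label{lemm_approx}
Every $\gamma\in\Omega$ is the $d_{L^1}$-limit of curves $\gamma^N\in\Omega_N$ with bounded lengths.
\end{lemm}

\begin{proof}
The droplet $\Gamma$ is compact and connected. By \eqref{eq_monotone}, it meets each horizontal or vertical line in an interval, and hence each closed horizontal or vertical strip in a connected set. Let $\Gamma^N$ be the union of the closed squares of the grid $(2N^{-1}\Z)^2$ that meet $\Gamma$. Its rows and columns are intervals. It is connected through edges, since a grid point in $\Gamma$ brings all four squares around it. Its boundary therefore belongs to $\Omega_N$. The length of this boundary is the perimeter of the bounding rectangle, so it is bounded. Finally, $\Gamma^N$ contains $\Gamma$ and lies in its $4/N$-neighbourhood.
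\end{proof}

The last lemma is not used in the proofs. It shows that Assumption~\ref{assu} holds for small balls around any reference curve allowed in \cite[Definition 2.8]{Dag}.

\begin{lemm}\label{lemm_radius}
Let $\gref\in\Omega$ be a Jordan curve that passes neither through the origin nor through a corner of its bounding rectangle. There is $\kappa>0$ such that every lattice curve with $d_{L^1}(\gamma,\gref)\le\kappa$ satisfies \eqref{eq_ND}.
\end{lemm}

\begin{proof}
Let $Q_1(x),\dots,Q_4(x)$ be the open north-east, south-east, south-west and north-west quadrants at $x$. We use two facts about a lattice curve. First, if $x$ is on arc $k$, then $Q_k(x)$ misses $\Gamma$. Second, if all four quadrants at $z$ meet $\Gamma$, then $z\in\Gamma$. Otherwise a horizontal and a vertical half-line from $z$ would miss $\Gamma$ and disconnect it.

Let $W$ be the interior of $\Gref$, and let lattice curves $\gamma^n$ converge to $\gref$ for $d_{L^1}$. If points $x_n$ of arc $k$ of $\gamma^n$ tend to $x\in[-\infty,\infty]^2$, then $Q_k(x)$ misses $W$ by the first fact. In particular $x\neq0$, which gives the first condition in \eqref{eq_ND}.

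If the second condition fails for every $\kappa$, we may assume by symmetry that points of arcs $1$ and $3$ have a common limit $x$. The connected open set $W$ misses $Q_1(x)$ and $Q_3(x)$, so it lies in one of the other two quadrants, say $Q_4(x)$. Let $z$ be inside the bounding rectangle of $\gref$ and close to its south-east corner. Then $z\notin\Gref$. The quadrants $Q_1(z)$, $Q_3(z)$ and $Q_4(z)$ contain pole $2$ of $\gref$, pole $3$ and the origin, respectively. They therefore meet $W$, and hence $\Gamma^n$ for large $n$. Also $Q_2(z)$ contains $x_n$ for large $n$. By the second fact, $z\in\Gamma^n$ for large $n$. These points $z$ form a set of positive area, which contradicts $d_{L^1}(\gamma^n,\gref)\to0$.
\end{proof}

\end{document}
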